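\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage[margin=1in]{geometry}

\begin{document}
\hfill Claude. Autonomous unpublished manuscript
\thispagestyle{empty}

\begin{center}
{\Large \bf On the Logarithms Beyond Order $g^6$ \\
in the Free Energy of QCD at High Temperature}
\end{center}

\begin{abstract}
The terms of order $g^7\log g$, $g^8\log^2 g$, and $g^8\log g$ in the free
energy of QCD at high temperature are determined for $N$ colors and $n_F$
massless flavors. The five- and six-loop logarithms that they contain follow
from renormalization group equations in the dimensionally reduced theories.
Operators of dimension six are shown to affect these terms only through the
Debye mass. The first two coefficients are given in closed form and are
extended to nonzero quark chemical potentials. The third is expressed in terms
of the three-loop Debye mass and is given explicitly for the pure gauge theory.
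For the $SU(3)$ gluon plasma, whose free energy was recently completed through
order $g^6$, the truncation error is reduced from $g^7\log g$ to $g^7$. The
nonlogarithmic $g^7$ term is reduced to one flavor-independent number, which is
not calculated.
\end{abstract}

\newpage

Asymptotic freedom makes the quark-gluon plasma weakly coupled at high
temperature $T$, so that its equation of state can be expanded in the running
coupling constant $g$. The expansion contains odd powers of $g$ and logarithms
of $g$, because the plasma has three momentum scales: $T$, the electric
screening scale $gT$, and the magnetic scale $g^2T$. Its first few orders
converge poorly. Lattice simulations, on the other hand, now give the
free energy of the gluon plasma to about half a percent up to more than 200
times the critical temperature \cite{giusti}. To compare the two methods at
this level, one needs the expansion well beyond its first few orders.

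Braaten and Nieto separated the three scales by means of effective field
theories and obtained the free energy to order $g^5$ \cite{solution,BN}, as did
Zhai and Kastening by another method \cite{zhai}. Kajantie, Laine, Rummukainen,
and Schr\"oder added the $g^6\log g$ term \cite{klrs,klrs4}. For the $SU(3)$
theory without quarks, the full $g^6$ term is now known. Its nonperturbative
part was found in Ref.~\cite{magnetic}, and its four-loop hard part was
calculated this year by two groups \cite{g6a,g6b}. Beyond that order there are,
to our knowledge, only partial results. The closest is that of Ghi\c{s}oiu,
M\"oller, and Schr\"oder \cite{gms}, who obtained the part of the $g^7$ term
that comes from the cube of the Debye mass. They also listed the other sources
of this term, among them five-loop vacuum diagrams, higher-dimension operators,
and the correction to the magnetic coupling constant.

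In this Letter, we determine all the logarithms of $g$ at orders $g^7$ and
$g^8$. We use renormalization group equations in the three-dimensional
theories, an idea introduced for $\phi^4$ theory in Ref.~\cite{scalar}. The
pressure of that theory is known to order $g^8\log g$ \cite{akl}. A gauge
theory poses two further problems: operators of dimension six contribute at
order $g^7$, and the scale $g^2T$ produces logarithms at five and six loops.
Once these are solved, no multiloop integrals are needed beyond published ones.
We assume the standard factorization of Refs.~\cite{solution,BN}, on which the
results at order $g^6$ also rest.

We take the gauge group to be $SU(N)$, with $d_A=N^2-1$ and $C_F=d_A/(2N)$, and
include $n_F$ massless quarks, at first with no chemical potentials. The free
energy density factorizes as
\begin{equation}
F=\left[f_E(\Lambda_E)+f_M(\Lambda_E,\Lambda_M)+f_G(\Lambda_M)\right]T ,
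\label{free}
\end{equation}
where the three terms belong to the scales $T$, $gT$, and $g^2T$. We work in
$3-2\epsilon$ spatial dimensions. The factorization scales $\Lambda_E$ and
$\Lambda_M$ and the renormalization scale $\mu$ of QCD are all
$\overline{\rm MS}$ scales. The sum $f_M+f_G$ is the vacuum energy density of
electrostatic QCD (EQCD),
\begin{align}
{\cal L}_{\rm EQCD}={}&\tfrac14G^a_{ij}G^a_{ij}
+\tfrac12(D_iA_0)^a(D_iA_0)^a+\tfrac12m_E^2A_0^aA_0^a \nonumber\\
&+\lambda_1({\rm Tr}\,A_0^2)^2+\lambda_2{\rm Tr}\,A_0^4+\delta{\cal L},
\label{LEQCD}
\end{align}
with gauge coupling constant $g_E$. The coefficient $f_E$ and the parameters
$m_E^2$, $g_E^2$, and $\lambda_i$ are power series in
\begin{equation}
a=\frac{\alpha_s(\mu)}{\pi}=\frac{g^2}{4\pi^2},
\end{equation}
whose coefficients are polynomials in $\log(\mu/T)$ and $\log(\Lambda_E/T)$.
If $\mu$ and $\Lambda_E$ are fixed multiples of $T$, every logarithm of $g$
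therefore comes from $f_M+f_G$. Below, ``order $g^9$'' allows for powers of
$\log g$.

We first dispose of the higher-dimension operators in $\delta{\cal L}$
\cite{chapman}. Consider an operator with $n\ge2$ fields and $j$ derivatives,
where $G_{ij}$ counts as one of each. Its dimension in four-dimensional units
is $\Delta=n+j$. Time reflection and parity require even numbers of fields
$A_0$ and of spatial indices, so $\Delta$ is even. The operator is generated at
one loop or beyond, so its coefficient is at most of order $g^nT^{3-n/2-j}$.
Its expectation value is at most of order $m_E^{n/2+j}$. One insertion thus
contributes at most $g^{\Delta+n/2}T^3$ to $f_M+f_G$, and an additional
insertion or quartic vertex costs at least $g^3$. Through order $g^8$, we need
only single insertions with $\Delta=6$.

We now classify these operators up to total derivatives, working in
$3-2\epsilon$ dimensions. By the Bianchi identity, those without $A_0$ reduce
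to $(D_iG_{ij})^2$ and $G^3$. Those with two fields $A_0$ and four covariant
derivatives reduce to $(D^2A_0)^2$ and terms containing $G_{ij}$. In a term
with two fields $A_0$ and one $G_{ij}$, we move both derivatives off $G_{ij}$.
If they act on the same $A_0$, they form a commutator and give an operator of
the type $A_0^2G^2$. Otherwise they give
$f^{abc}G^a_{ij}(D_iA_0)^b(D_jA_0)^c$. An integration by parts turns this into
$-(D_iG_{ij})^aJ^a_j$ plus $A_0^2G^2$, where $J_j^a=f^{abc}A_0^b(D_jA_0)^c$.
A spanning set therefore consists of
\begin{equation}
(D^2A_0)^2,\qquad (D_iG_{ij})^2,\qquad (D_iG_{ij})^aJ_j^a ,
\label{redundant}
\end{equation}
together with operators of the types
\begin{equation}
G^3,\qquad A_0^2G^2,\qquad A_0^2(DA_0)^2,\qquad A_0^6 .
\label{basis}
\end{equation}

The operators (\ref{redundant}) can be removed by local field redefinitions,
as in the on-shell bases of Refs.~\cite{bcgs,brs}. The Jacobians are 1 in
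dimensional regularization, so the vacuum energy is unchanged. If
$\delta{\cal L}$ contains $\frac12w(D^2A_0)^2$, we shift $A_0$ by
$\frac12w(D^2+m_E^2)A_0$. The quadratic terms in (\ref{LEQCD}) then change by
\begin{equation}
\tfrac12w\,A_0(D^2+m_E^2)(m_E^2-D^2)A_0
=\tfrac12w\left[m_E^4A_0^2-(D^2A_0)^2\right],
\end{equation}
up to a total derivative. The operator is thereby traded for the shift
$m_E^2\to m_E^2+wm_E^4$, apart from terms of order $w\lambda_i$ and $w^2$ that
are negligible here. The field equation for $A_j$ sets $D_iG_{ij}$ proportional
to $g_EJ_j$. A shift of $A_j$ by a combination of $D_iG_{ij}$ and $J_j$
therefore turns the other two operators into $J_j^aJ_j^a$, which is of the third
type in (\ref{basis}). Neither shift changes $g_E$. In the new basis, the bare
$m_E^2$ is the position of the pole of the static $A_0$ propagator in strict
perturbation theory, up to corrections of order $g^8T^2$.

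None of the operators (\ref{basis}) gives a logarithm through order $g^8$.
A vacuum diagram containing $G^3$ is scaleless unless it also has an $A_0$
loop. This requires a factor $g_E^3$ and makes it of order $g^9$. The two-loop
diagram containing $A_0^2G^2$ has a scaleless gluon loop with a pure power
divergence, so it vanishes. The two-loop diagram containing $A_0^2(DA_0)^2$ is
of order $g^8$, but it is proportional to the product of
\begin{equation}
\int_p\frac{1}{p^2+m_E^2}=-\frac{m_E}{4\pi}
\qquad{\rm and}\qquad
\int_p\frac{p^2}{p^2+m_E^2}=\frac{m_E^3}{4\pi},
\end{equation}
which have neither poles nor logarithms. Further loops, and the operator
$A_0^6$, give order $g^9$ or higher. Hence $\delta{\cal L}$ contributes nothing
at order $g^7$ and only a constant at order $g^8$, provided $m_E^2$ is defined
in the basis (\ref{basis}).

We next collect the remaining parameters of EQCD. It is convenient to use the
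combinations
\begin{equation}
h=\frac{Ng_E^2}{4\pi},\quad
k=\frac{1}{4\pi}\Big[(N^2+1)\lambda_1+\frac{2N^2-3}{N}\lambda_2\Big],\quad
r=\frac{1}{4\pi}\Big[5\lambda_1+\frac{N^2+6}{2N}\lambda_2\Big],
\label{hkr}
\end{equation}
and to write their expansions and that of $m_E^2$ as
\begin{align}
m_E^2&=(2\pi T)^2Ma\,(1+m_1a+m_2a^2+\ldots), &
k&=2\pi T\,Ka^2+\ldots, \nonumber\\
h&=2\pi T\,\frac N2\,a\,(1+e_1a+e_2a^2+\ldots), &
r&=2\pi T\,Ra^2+\ldots .
\label{param}
\end{align}
The one-loop Debye mass and the one-loop couplings
$\lambda_1=g^4T/(4\pi^2)$ and $\lambda_2=(N-n_F)g^4T/(12\pi^2)$ \cite{quartic}
give
\begin{equation}
M=\frac N3+\frac{n_F}{6},\quad
K=\frac{5N^2}{6}-\frac{(2N^2-3)n_F}{6N},\quad
R=\frac52+\frac{(N^2+6)(N-n_F)}{12N}.
\label{MKR}
\end{equation}
With $L_\mu=\log(\mu e^\gamma/4\pi T)$, the two-loop results for $m_E^2$
\cite{BN} and $g_E^2$ \cite{ls} are
\begin{align}
36Mm_1={}&N^2(22L_\mu+5)+\tfrac12Nn_F(14L_\mu+9-16\log2) \nonumber\\
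&+n_F^2(1-2L_\mu-4\log2)-9C_Fn_F,
\label{m1}\\
12e_1={}&(22N-4n_F)L_\mu+N-8n_F\log2,
\label{e1}\\
16(e_2-e_1^2)={}&\tfrac13(68N^2-20Nn_F-12C_Fn_F)L_\mu
+\tfrac1{18}N^2[341-20\zeta(3)] \nonumber\\
&-\tfrac19Nn_F[43+24\log2+5\zeta(3)]
-\tfrac16C_Fn_F[23+80\log2-14\zeta(3)].
\label{e2}
\end{align}
For $n_F=0$, the three-loop coefficient in the mass is
\begin{equation}
m_2=\frac{N^2}{144}\left[484L_\mu^2+424L_\mu
-180\left(2\log\frac{\Lambda_E}{4\pi T}+\gamma
+\frac{\zeta'(-1)}{\zeta(-1)}\right)+\frac{683}{2}-\frac{56}{5}\zeta(3)\right].
\label{m2}
\end{equation}
This is Eq.~(3.10) of Ref.~\cite{gms}, with their scale given by
$\mu_3^2=e^\gamma\Lambda_E^2/4\pi$, and with two changes. We have omitted the
term $-34\zeta(3)/5$ displayed separately there, which converts the pole
position to a basis that retains $(D^2A_0)^2$. We have also lowered the
constant $731/2$ by 24, which is the correction found in Eq.~(3.10) of
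Ref.~\cite{bcgs}. The three-loop mass with quarks has been calculated for the
Standard Model in Ref.~\cite{chala}; see also Ref.~\cite{sv}. We leave $m_2$ as
a symbol when $n_F>0$.

We turn to the vacuum energy of EQCD without $\delta{\cal L}$, which we write
as
\begin{equation}
f_M=-\frac{d_A}{4\pi}\Phi_M,\qquad f_G=-\frac{d_A}{4\pi}\Phi_G,\qquad
\Phi=\Phi_M+\Phi_G .
\end{equation}
In units of $T$, we have $m_E\sim g$, $h\sim g^2$, and $\lambda_i\sim g^4$.
Through order $g^8$ we thus need the terms without $\lambda_i$ to six loops and
the terms linear in $\lambda_i$ to four loops. Terms quadratic in $\lambda_i$
begin at order $g^9$. The result through four loops, for $\Lambda_M=\Lambda_E$
and with the poles subtracted, is
\begin{align}
\Phi_M^{(1-4)}={}&\tfrac13m_E^3-(\ell+\tfrac34)hm_E^2-\tfrac14km_E^2
-c\,h^2m_E+(\ell+\tfrac14)khm_E+(8\alpha_M\ell+\beta_M)h^3 \nonumber\\
&-\left(\ell^2+\tfrac12\ell+{\rm const}\right)kh^2
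+\left[\left(1-\tfrac18\pi^2\right)\ell+{\rm const}\right]rh^2 ,
\label{four}
\end{align}
where $m_E=m_E(\Lambda_E)$, $\ell=\log(\Lambda_E/2m_E)$, $\beta_M$ is a known
constant, and
\begin{equation}
c=\frac{89}{24}+\frac{\pi^2}{6}-\frac{11}{6}\log2=4.08250,\qquad
\alpha_M=\frac{43}{32}-\frac{491\pi^2}{6144}=0.555017 .
\end{equation}
For $\lambda_2=0$, this is the content of Eqs.~(6.1)--(6.9) of
Ref.~\cite{klrs4}. That case suffices for $N=2$ and 3, where
${\rm Tr}\,A_0^4=\frac12({\rm Tr}\,A_0^2)^2$.

To establish (\ref{four}) for all $N$, write the potential as
$v^{abcd}A_0^aA_0^bA_0^cA_0^d$ with $v$ symmetric. In a diagram linear in $v$,
two $A_0$ loops begin and end on the quartic vertex. Through order $g_E^4$, at
most two gluon lines join them. If there are none, each loop is proportional to
a Kronecker delta, and the color factor is a power of $N$ times
$v^{aabb}=\pi d_Ak/3$. If there is one, a loop is proportional to $f^{abe}$ and
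the contraction with $v$ vanishes. If there are two, the color factor is
\begin{equation}
v^{abcd}\,{\rm Tr}(t^at^bt^ct^d)
=d_A\left[\frac{5N^2}{24}\lambda_1+\frac{N(N^2+6)}{48}\lambda_2\right]
=\frac{\pi}{6}d_AN^2r ,
\end{equation}
where $t^a$ are the adjoint generators. Only $k$ and $r$ can therefore appear.
At $\lambda_2=0$ they depend differently on $N$, so the result of
Ref.~\cite{klrs4} fixes both of their coefficients.

The term $f_G$ is the vacuum energy density of magnetostatic QCD (MQCD), the
pure gauge theory with coupling constant $g_M$ that remains when $A_0$ is
integrated out. Its leading higher-dimension operators, such as
$g_M^3G^3/m_E^3$, contribute at order $g_M^{12}/m_E^3\sim g^9T^3$ \cite{klrs}.
Setting $h_M=Ng_M^2/4\pi$, we have \cite{klrs}
\begin{equation}
\Phi_G=h_M^3\left[8\alpha_G\log\frac{\Lambda_M}{8\pi h_M}+\beta_G\right],
\qquad
\alpha_G=\frac{43}{96}-\frac{157\pi^2}{6144}=0.195715 ,
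\label{PhiG}
\end{equation}
where $\beta_G$ is a nonperturbative number that depends only on $N$. The
coupling constant has been matched to two loops \cite{giov,ls}. In terms of
$x=h/m_E$, which is of order $g$,
\begin{equation}
h_M=h\left(1-\frac{x}{12}-\frac{17x^2}{288}+\ldots\right),\qquad
h_M^3=h^3\left(1-\frac x4-\frac{5x^2}{32}+\ldots\right).
\label{hM}
\end{equation}
The quartic couplings enter (\ref{hM}) only at relative order $g^4$.

We can now find the five- and six-loop logarithms. By dimensional analysis, the
terms that we need have the form $h^3(xP_5+x^2P_6)$, where $P_5$ and $P_6$ are
polynomials in $\log(\Lambda_E/2m_E)$ and $\log(\Lambda_M/2m_E)$. Without
$\delta{\cal L}$, EQCD is superrenormalizable. Its couplings do not run, and
its mass obeys \cite{klrs4,gms}
\begin{equation}
\Lambda_E\frac{d m_E^2}{d\Lambda_E}=-2kh+O(\lambda_i^2).
\label{rgm}
\end{equation}
Ultraviolet counterterms are polynomials in $m_E^2$, $g_E^2$, and $\lambda_i$.
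Thus $\Lambda_E\,d\Phi/d\Lambda_E$ is such a polynomial of mass dimension 3,
and it receives contributions only at two and four loops. Differentiating
(\ref{four}) and (\ref{PhiG}) with the help of (\ref{rgm}), we find that the
terms $khm_E$ and $kh^2$ cancel, leaving
\begin{equation}
\Lambda_E\frac{d\Phi}{d\Lambda_E}
=-hm_E^2+8(\alpha_M+\alpha_G)h^3+\left(1-\tfrac18\pi^2\right)rh^2
+O(\lambda_i^2)
\label{rgE}
\end{equation}
to all loop orders. At $\lambda_i=0$, neither $m_E$ nor $\Phi_G$ depends on
$\Lambda_E$, and the right side of (\ref{rgE}) has no terms $xh^3$ or $x^2h^3$.
It follows that $P_5$ and $P_6$ are independent of $\Lambda_E$. Their
dependence on $\Lambda_M$ must cancel that of (\ref{PhiG}), which requires
$\Lambda_M\,d\Phi_M/d\Lambda_M=-8\alpha_Gh_M^3$. Inserting (\ref{hM}) and
integrating, we obtain
\begin{equation}
P_5=2\alpha_G\log\frac{\Lambda_M}{2m_E}+b_5,\qquad
P_6=\frac54\alpha_G\log\frac{\Lambda_M}{2m_E}+b_6 .
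\label{P56}
\end{equation}
The integration constants $b_5$ and $b_6$ are properties of EQCD at
$\lambda_i=0$, so they do not depend on $n_F$.

When we add (\ref{four}), (\ref{PhiG}), and the terms fixed by (\ref{P56}),
$\log(h/h_M)$ contributes only a power series in $x$. The sum is
\begin{align}
\Phi={}&\tfrac13m_E^3-(\ell+\tfrac34)hm_E^2-\tfrac14km_E^2-c\,h^2m_E
+(\ell+\tfrac14)khm_E \nonumber\\
&+h^3\left[8(\alpha_M+\alpha_G)\ell
+8\alpha_G\left(1-\frac x4-\frac{5x^2}{32}\right)\log\frac{m_E}{4\pi h}
+\beta_M+\beta_G+b\,x\right] \nonumber\\
&-\left(\ell^2+\tfrac12\ell\right)kh^2
+\left(1-\tfrac18\pi^2\right)\ell\,rh^2+\ldots ,
\label{Phi}
\end{align}
where $b=b_5-\frac14\beta_G+\frac23\alpha_G$. The omitted terms, including
those from $\delta{\cal L}$, are either of order $g^8$ with no logarithm or of
order $g^9$.

It remains to expand in $a$. We define the coefficients $F_n$, which are
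polynomials in $\log a$, by
\begin{equation}
F=-\frac{d_A\pi^2}{45}T^4\sum_nF_n\,a^{n/2} .
\label{freeg}
\end{equation}
For $N=3$ this is the normalization of Ref.~\cite{BN}. The contribution of
(\ref{Phi}) to the sum is $90\,\Phi/(2\pi T)^3$. We choose $\Lambda_E=4\pi T$
and set $L=\log(Ma)$. Then
\begin{equation}
\ell=-\frac L2+O(a),\qquad
\log\frac{m_E}{4\pi h}=-\frac L2-\log\frac{2\pi N}{M}+O(a),
\end{equation}
where the corrections are power series in $a$ without logarithms. The terms of
(\ref{Phi}) with odd powers of $m_E$ give the half-integer powers of $a$, and
the others give the integer powers. Our result is
\begin{align}
F_7={}&\frac{45}{8}\frac{N^4}{\sqrt M}
\left[\alpha_G\left(L+2\log\frac{2\pi N}{M}\right)+b\right]
-\frac{45}{2}NK\sqrt M\left(L-\frac12\right) \nonumber\\
&+45M^{3/2}\left(m_2+\frac{m_1^2}{4}\right)
-\frac{45}{4}cN^2\sqrt M\,(4e_1+m_1),
\label{F7}\\[2mm]
F_8={}&-\frac{45}{8}N^2KL^2
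+\bigg[\frac{45}{2}NM(e_2+e_1m_1+m_2)-135N^3(\alpha_M+2\alpha_G)e_1 \nonumber\\
&\qquad+\frac{225}{128}\frac{N^5}{M}\alpha_G
+\frac{45}{8}N^2\left(K+\frac{\pi^2-8}{4}R\right)\bigg]L+{\rm const},
\label{F8}
\end{align}
with $m_2$ evaluated at $\Lambda_E=4\pi T$. The four terms in (\ref{F7}) come,
in order, from $xh^3$, $khm_E$, $m_E^3$, and $h^2m_E$ in (\ref{Phi}). The third
is the one considered in Ref.~\cite{gms}. The double logarithm in (\ref{F8})
comes from $kh^2$. The four terms in its square bracket come from $hm_E^2$,
$h^3$, $x^2h^3$, and the last line of (\ref{Phi}). The nonperturbative number
$\beta_G$ multiplies none of the logarithms.

For three colors, $M=1+\frac16n_F$ and $K=2R=\frac56(9-n_F)$, so that
\begin{align}
F_7&=\left[\frac{3645}{8}\,\alpha_G\left(1+\tfrac16n_F\right)^{-1/2}
-\frac{225}{4}(9-n_F)\left(1+\tfrac16n_F\right)^{1/2}\right]\log a+O(1),
\label{F7three}\\
F_8&=-\frac{675}{16}(9-n_F)\log^2a+O(\log a).
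\label{F8three}
\end{align}
The coefficient in (\ref{F7three}) is $-417.08$ for $n_F=0$ and $-340.54$ for
$n_F=3$. For $n_F=0$ and $\mu=2\pi T$, Eqs.~(\ref{m1})--(\ref{m2}) give
$m_1=0.61238$, $e_1=-0.38762$, $e_2=8.5771$, and $m_2=-10.9888$. The four terms
in the square bracket of (\ref{F8}) are then $-178.8$, $1337.2$, $83.6$, and
$468.4$. The free energy of the $SU(3)$ gluon plasma becomes
\begin{align}
F=-\frac{8\pi^2}{45}T^4\Big[&1-\tfrac{15}{4}a+30a^{3/2}
+(67.5\log a+237.2)a^2-799.1a^{5/2} \nonumber\\
&+(-1134.8\log a+C_6)\,a^3+(-417.08\log a+C_7)\,a^{7/2} \nonumber\\
&+(-379.69\log^2a+1710.4\log a+C_8)\,a^4+\ldots\Big],
\label{glue}
\end{align}
where $a=\alpha_s(2\pi T)/\pi$. The first line is the result of
Refs.~\cite{BN,zhai}, and the $a^3\log a$ term is from Ref.~\cite{klrs}. The
constant $C_6=-3591\pm17\pm250$ is from Ref.~\cite{g6a}, the errors being those
of its hard and magnetic parts. The three logarithmic terms after it are new.
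The constant $C_7=674.3+455.6\,b$ requires the finite part of the five-loop
vacuum energy of EQCD. We have calculated neither that nor $C_8$. For $n_F>0$
the constant at order $g^6$ is also still unknown, so the new terms reduce the
formal truncation error only for the gluon plasma.

There are three checks on these formulas. First, at lower orders the expansion
of (\ref{Phi}) gives $F_5=45M^{3/2}m_1-\frac{45}{2}cN^2\sqrt M$, and it gives
$\frac{45}{2}NM(e_1+m_1)-45N^3(\alpha_M+2\alpha_G)$ for the coefficient of
$\log a$ in $F_6$. These reproduce the known values $-799.1$ and $-1134.8$ in
(\ref{glue}).

Second, the result must not depend on $\Lambda_E$. If we choose
$\Lambda_E=4\pi Te^t$, then $\ell$ increases by $t$. This adds
$45NK\sqrt M\,t$ to $F_7$ and $\frac{45}{2}N^2Kt$ to the coefficient of $L$ in
$F_8$. Neither change can be compensated by $f_E$. Both cancel if $Mm_2$
changes by $-NKt$, and the three-loop result (\ref{m2}) does change by exactly
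this amount.

Third, the result must not depend on $\mu$. For $N=3$, $n_F=0$, and
$s=\log(\mu/2\pi T)$, the coefficient of $\log a$ in (\ref{F8}) is
$1710.4-17002\,s+6125.6\,s^2$. The same dependence on $s$ follows from
substituting the two-loop running
$a\to a+\frac{11}{2}sa^2+(\frac{121}{4}s^2+\frac{51}{4}s)a^3$ into the terms
$a^2\log a$ and $a^3\log a$ of (\ref{glue}).

The leading logarithms extend to quark chemical potentials $\mu_f$ of order
$T$. At one loop, the quartic couplings are unchanged, while
\begin{equation}
M=\frac N3+\sum_f\left(\frac16+\frac{\mu_f^2}{2\pi^2T^2}\right),
\label{Mmu}
\end{equation}
and EQCD acquires operators odd in $A_0$ \cite{density}. These must occur in
pairs in a vacuum diagram. The leading one is ${\rm Tr}\,A_0^3$, with a
coefficient $y$ of order $g^3T^{3/2}$. By dimensional analysis, $y$ does not
run in the superrenormalizable theory, $y^2$ cannot appear in (\ref{rgm}), and
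the only new term in (\ref{rgE}) is a multiple of $y^2$. The change in $h_M$ is
of relative order $y^2h/m_E^4\sim g^4$. The argument that led to (\ref{P56})
then shows that the terms $y^2x$ and $y^2x^2$ in $\Phi$ carry no logarithms.
The term $y^2\ell$ gives only single logarithms at even orders in $g$. Pairing
$y$ with an operator of dimension five first contributes at order $g^8$,
through two-loop diagrams, which in three dimensions have at most one
logarithm. The coefficients of $L$ in (\ref{F7}) and of $L^2$ in (\ref{F8})
therefore remain valid, with $M$ given by (\ref{Mmu}).

We now consider what the new terms say about convergence. The coefficient of
the magnetic logarithm in (\ref{Phi}) is the series
$1-\frac14x-\frac5{32}x^2$. For $N=n_F=3$ and $\alpha_s=0.3$, the leading-order
value of $x$ is $0.38$ and the series reads $1-0.09-0.02$. This part of the
free energy is thus well-behaved even at couplings where the $g^5$ term is not.
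The larger part of the $g^7\log g$ term comes instead from the quartic
coupling, through the evolution of $m_E^2$ between the scales $T$ and $gT$. For
the gluon plasma it contributes $-506.25$ to the coefficient, compared with
$+89.17$ from the magnetic scale.

At $\alpha_s(2\pi T)=0.1$, the $g^7\log g$ term in (\ref{glue}) is $+0.8\%$ of
the free energy of the ideal gas, and the two logarithms at order $g^8$ add up
to $-1.1\%$. The complete $g^6$ term is $(1.0\pm0.8)\%$. At
$\alpha_s(2\pi T)=0.2$, the new terms are $+7\%$ and $-12\%$. These numbers
indicate only the size of the corrections, because rescaling the argument of a
logarithm changes the unknown constant beside it. They suggest that a test of
the expansion at the accuracy of present lattice data will require the constant
$b$, in addition to a better value of $\beta_G$.

A five-loop calculation in EQCD has been proposed as a next step \cite{g6a},
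and our analysis provides a test for it. Before subtraction, (\ref{PhiG})
contains the pole $\alpha_Gh_M^3/\epsilon$. By (\ref{hM}), the five-loop
diagrams at $\lambda_i=0$ must then contribute the single pole
$\alpha_Gh^4/(4\epsilon\,m_E)$ to $\Phi_M$, with no higher poles and no other
color structure. Their finite part, together with $\beta_G$ and the three-loop
Debye mass, will complete the $g^7$ term through (\ref{F7}). No calculation
with dimension-six vertices is needed for this. Our results do not extend to
order $g^9$, where the dimension-six operators of MQCD contribute and the
matching of $g_M$ becomes infrared divergent \cite{lss}.

\end{document}
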